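\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\partial_{\bar z}}

\title{On strong coniveau and loops of free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Voisin's theorem on the strong coniveau of
rationally connected manifolds. It works in every dimension and includes
torsion classes. We show directly that the integral homology of degree $3$
of such a manifold is generated by loops of free rational curves. These
curves are parameterized by smooth varieties, so this homology comes from
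smooth projective surfaces.
\end{abstract}

\section{Introduction}

All varieties are complex, and homology is singular homology. Let $X$ be a
smooth projective variety of dimension $n\geq 2$, and identify
$H^{2n-3}(X,\Z)$ with $H_3(X,\Z)$. There are two ways of asking that a class
in this group come from a surface. The class has {\it coniveau} $\geq n-2$ if
it comes from $H_3(Y,\Z)$ for a closed algebraic subset $Y\subset X$ of
dimension $\leq 2$. It has {\it strong coniveau} $\geq n-2$ if it comes from
$H_3(\Sigma,\Z)$ for a morphism $\Sigma\rightarrow X$, where $\Sigma$ is a
smooth projective surface, possibly disconnected. This defines subgroups
$$\widetilde{N}^{n-2}H^{2n-3}(X,\Z)\subset N^{n-2}H^{2n-3}(X,\Z)
\subset H^{2n-3}(X,\Z).$$
Both filtrations are defined in all degrees. They agree with rational
coefficients by Deligne \cite{deligne}, and Benoist and Ottem \cite{BeOt}
discovered that they can differ with integral coefficients. In the positive
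direction there is the following result, where the subscript ``tf'' denotes
the quotient by torsion.

\begin{theo}\label{theovoisin} (Voisin, \cite[Theorems 0.2 and 0.4]{voisin})
If $X$ is rationally connected, then
$$\widetilde{N}^{n-2}H^{2n-3}(X,\Z)_{\rm tf}=N^{n-2}H^{2n-3}(X,\Z)_{\rm tf}.$$
These groups are equal to $H^{2n-3}(X,\Z)_{\rm tf}$ if $n=3$, and more
generally if the Abel-Jacobi map on ${\rm CH}_1(X)_{\rm alg}$ is injective on
torsion.
\end{theo}

The purpose of this note is to give a simple proof of this theorem, in the
following stronger form.

\begin{theo}\label{theomain}
For any smooth projective rationally connected variety $X$ of dimension
$n\geq2$,
$$\widetilde{N}^{n-2}H^{2n-3}(X,\Z)=N^{n-2}H^{2n-3}(X,\Z)=H^{2n-3}(X,\Z).$$
\end{theo}

A morphism $f:\PP^1\rightarrow X$ is {\it free} if $f^*T_X$ is globally
generated. The free morphisms form an open subscheme $\mathcal{R}$ of
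${\rm Mor}(\PP^1,X)$, whose connected components are smooth quasiprojective
varieties, and whose Euclidean topology is that of uniform convergence. A loop
in $\mathcal{R}$ is thus a continuous map $F:S^1\times\PP^1\rightarrow X$ such
that each $F(t,\cdot)$ is a free morphism. For any continuous map
$F:S^1\times\PP^1\rightarrow X$ we write
$[F]:=F_*[S^1\times\PP^1]\in H_3(X,\Z)$. What we actually prove is

\begin{theo}\label{theoloops}
If $X$ is rationally connected, $H_3(X,\Z)$ is generated by the classes $[F]$
of loops in $\mathcal{R}$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theomain}, assuming Theorem \ref{theoloops}]
Finitely many loops suffice to generate $H_3(X,\Z)$. Let $R_1,\ldots,R_l$ be
the components of $\mathcal{R}$ which contain them. By the Lefschetz theorem
for smooth quasiprojective varieties \cite[Part II, 1.2 and 5.1]{GM}, a
general one-dimensional linear section $C$ of $\prod_iR_i$ is a smooth
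connected curve, and $H_1(C,\Z)\rightarrow\bigoplus_iH_1(R_i,\Z)$ is onto.
We thus have morphisms $f_i:C\times\PP^1\rightarrow X$ such that
\begin{equation}\label{eqcyl}
H_1(C,\Z)\rightarrow H_3(X,\Z),\qquad
\gamma\mapsto\sum_if_{i*}(\gamma\times[\PP^1]),
\end{equation}
is onto. Each $f_i$ extends to some smooth projective compactification
$\Sigma_i$ of $C\times\PP^1$. Hence
$\bigoplus_iH_3(\Sigma_i,\Z)\rightarrow H_3(X,\Z)$ is onto.
\end{proof}

The statement of Theorem \ref{theomain} can be assembled from the literature.
The first equality is due to Tian \cite{tian}. The second follows from the
surjectivity of the Lawson cycle map in degree $3$, proved recently by Hu and
Wu \cite[Theorem 3.2]{HW}, together with \cite[Proposition 2.8]{walker}. The
proofs of Voisin and of Tian both have to convert a relation between
$1$-cycles into a connected family of stable maps, which is then made
unobstructed. This conversion is long: it takes up much of Section 2 of
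\cite{voisin}, and is the subject of the paper \cite{KT} of Koll\'ar and Tian.
Voisin also uses the injectivity of the Walker Abel-Jacobi map on torsion and
the results of \cite{CTV}, which rest on the norm residue theorem. None of
this is needed here. From \cite{voisin} we keep the observation that a family
of unobstructed curves yields classes of strong coniveau.

To prove Theorem \ref{theoloops}, we represent a class by a loop of $C^\infty$
maps $\PP^1\rightarrow X$, and make these maps holomorphic by grafting many
rational curves. Grafting is due to Gournay \cite{gournay}, following work of
Taubes and Donaldson \cite{donaldson} on instantons. It was developed for
rationally connected manifolds by Du, Guo and Xie \cite{DGX}, who reduce it,
as we do, to a fixed point problem in a family of holomorphic charts. The idea
of combining it with the Hurewicz theorem and subtracting the classes of the
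grafted curves is found in \cite{HW}. There the grafted curves appear and
disappear as the parameter varies, so the outcome is a family of signed
cycles, which gives ordinary coniveau. The preprint \cite{stab}, on the
stability problem of Cohen, Jones and Segal, also applies grafting to compact
families of spheres, using one irreducible family of very free curves. Theorem
\ref{theoloops} is a low degree statement of the same kind, and we claim no
priority for it.

Our contribution is the direct argument, which uses no result of these papers.
It is short for two reasons. First, each grafted curve is chosen along the
whole loop at once, so nothing degenerates and we never leave $\mathcal{R}$.
This only requires an evaluation map with connected general fiber, and is
explained in Section \ref{secfamilies}. Second, the grafts follow a fixed
periodic pattern and cancel the $\bar\partial$ of the given map only on
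average. This replaces the packings by discs and the estimates on thin annuli
of \cite{DGX}, \cite{HW}, and is done in Section \ref{secproof}.

\section{Rational curves along a loop \label{secfamilies}}

From now on $X$ is smooth, projective and rationally connected. A morphism
$f:\PP^1\rightarrow X$ is {\it very free} if $H^1(\PP^1,f^*T_X(-2))=0$. We
write $\PP^1=\C\cup\{\infty\}$, and denote by $f'(0)\in T_X$ the derivative of
$f$ at $0$. We use the following classical facts.

\begin{enumerate}
\item[(a)] $X$ is simply connected \cite[Corollary 4.18]{debarre}. Every point
of $X$ lies on a very free curve \cite[IV.3.9]{kollar}. Every morphism
$\PP^1\rightarrow X$ passing through a very general point of $X$ is free
\cite[II.3.11]{kollar}.

\item[(b)] On the space of very free morphisms, the maps
$f\mapsto(f(0),f(\infty))\in X\times X$ and $f\mapsto f'(0)\in T_X$ are smooth
\cite[II.3.5]{kollar}. So is therefore the map $e:f\mapsto f(0)$.

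\item[(c)] Let $\mathcal{F}$ be the stack of one-pointed stable maps
$g:(C,o)\rightarrow X$ of genus $0$ which are free on every component of $C$.
These maps satisfy $H^1(C,g^*T_X(-o))=0$. Consequently the evaluation map
$\mathcal{F}\rightarrow X$ is smooth, and the maps with irreducible source are
dense in each of its fibers (cf. \cite[II.7]{kollar}).

\item[(d)] A morphism of varieties is a topological fiber bundle over a dense
Zariski open subset of its target \cite[Corollaire 5.1]{verdier}.
\end{enumerate}

The next lemma is an instance of Koll\'ar's method of combs with conjugate
teeth \cite{kollarpi}.

\begin{lemm}\label{lefamily}
There is a quasiprojective open subset $M\subset\mathcal{R}$, consisting of
very free morphisms, such that $e:M\rightarrow X$ is surjective with
irreducible general fiber.
\end{lemm}

\begin{proof}
Let $V$ be the space of very free morphisms of degree $\leq d$. By (a) and
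(b), $e(V)=X$ for $d$ large. Let $X^0\subset X$ be a dense Zariski open set
over which $e:V\rightarrow X$ is a fiber bundle. For $x\in X^0$, let
$Z_x\subset\mathcal{F}_x$ be the set of combs of the following type. The
handle is contracted to $x$ and carries the marked point. The teeth are
attached by their point $0$, and there are exactly two of them from each
connected component of $V_x$. (Taking two ensures stability.) The set $Z_x$ is
connected, and locally on $X^0$ one can choose a comb in $Z_x$ depending
continuously on $x$. Hence all the $Z_x$ lie in one connected component
$\mathcal{F}^0$ of $\mathcal{F}$. As $\mathcal{F}^0$ is irreducible by (c),
monodromy permutes transitively the connected components of a general fiber
$\mathcal{F}^0_x$. It also fixes the component containing $Z_x$. So the
general fiber is connected, and being smooth it is irreducible.

Now let $y$ be any point of $X$. By (b) there is an $f\in V$ with
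$f(\infty)=y$ and $f(0)\in X^0$. Take a comb in $Z_{f(0)}$ having $f$ as a
tooth, and slide the marked point to the point $\infty$ of this tooth,
stabilizing when necessary. We get a point $g:(C,o)\rightarrow X$ of
$\mathcal{F}^0_y$. The component containing $o$ is very free and the others
are free, so $H^1(C,g^*T_X(-2o))=0$. By (c) and semicontinuity,
$\mathcal{F}^0_y$ contains a very free map with source $\PP^1$.

Let $M$ be the set of very free $f$ such that $f:(\PP^1,0)\rightarrow X$
belongs to $\mathcal{F}^0$. Each fiber $M_y$ is a torsor under the connected
group ${\rm Aut}(\PP^1,0)$ over a nonempty open substack of $\mathcal{F}^0_y$.
The lemma follows.
\end{proof}

Let $P\subset M\times_X\cdots\times_XM$ be the open set of $n$-tuples
$(f_1,\ldots,f_n)$ such that the $f_k'(0)$ form a basis of the tangent space.
The projection $p:P\rightarrow X$ is smooth. It is surjective because, by (b),
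the image of $M_x$ in $T_{X,x}$ is open and nonempty for every $x$. Its
general fiber is irreducible. By (d), we can fix a dense Zariski open set
$U\subset X$ over which {\it $p$ is a fiber bundle with path connected fiber}.

We will need holomorphic charts which depend differentiably on their center.
Let $Y\subset\PP^N$ be smooth and quasiprojective, and view $y\in Y$ as a line
in $\C^{N+1}$. Then $T_{\PP^N,y}={\rm Hom}(y,y^\perp)$ is an affine chart of
$\PP^N$ centered at $y$. In this chart, the orthogonal projection
$Y\rightarrow T_{Y,y}$ is biholomorphic near $y$. We denote its local inverse
by $\exp_y$. The map $\exp_y(v)$ is $C^\infty$ in $(y,v)$ and holomorphic in
$v$, and its differential in $v$ at $0$ is the identity.

\begin{prop}\label{prolift}
Let $\gamma:S^1\rightarrow X$ be a loop such that $\gamma^{-1}(U)$ is dense.
There exist a neighborhood $\Omega\subset S^1\times X$ of the graph of
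$\gamma$ and a continuous map
$\sigma=(\sigma_1,\ldots,\sigma_n):\Omega\rightarrow P$, holomorphic in the
second variable, such that $p(\sigma(t,x))=x$.
\end{prop}

\begin{proof}
The map $p$ has local sections near every point of $X$. We can thus cut $S^1$,
at finitely many points of $\gamma^{-1}(U)$, into closed arcs over which
$\gamma$ lifts to $P$. Near a cut point, $\gamma^*P$ is a product with path
connected fiber, so one of the two lifts can be modified there to match the
other. This gives a loop $\tilde\gamma$ in $P$ lifting $\gamma$.

Let $H_t\subset T_{P,\tilde\gamma(t)}$ be the orthogonal complement of
${\rm Ker}\,dp$. The map $p\circ\exp_{\tilde\gamma(t)}$ sends a neighborhood
of $0$ in $H_t$ biholomorphically onto a neighborhood of $\gamma(t)$, whose
size can be taken independent of $t$. We define $\sigma(t,\cdot)$ as the
inverse of this map, followed by $\exp_{\tilde\gamma(t)}$.
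\end{proof}

\begin{rema}{\rm A related lifting statement, for loops contained in a certain
Zariski open subset of $T_X$, is \cite[Proposition 4.2]{HW}. It matters below
that $\gamma$ is allowed to leave $U$.}
\end{rema}

\section{Proof of Theorem \ref{theoloops} \label{secproof}}

Fix a class $\alpha\in H_3(X,\Z)$ and a very general point $x_0\in U$. Let
$Q=[0,1]+i[0,1]\subset\C$ be the unit square, $Q^\circ$ its interior, and
$B_r\subset\C^n$ the open ball of radius $r$ centered at $0$. For a
differentiable map from an open subset of $\C$ to $X$, the derivative $\dbar$
is computed in holomorphic coordinates on $X$, and is a well-defined vector of
$T_X$.

\subsection{A loop of differentiable spheres}

Since $X$ is simply connected, the Hurewicz map
$\pi_3(X)\rightarrow H_3(X,\Z)$ is onto. Since $\pi_2({\rm GL}_n(\C))=0$, every
element of $\pi_3(X)$ lifts to the bundle ${\rm Fr}$ of frames of $T_X$.
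Choose a small ball in $(S^1\setminus\{1\})\times Q^\circ$. Collapsing its
complement gives a map $S^1\times\PP^1\rightarrow S^3$ of degree $1$. We thus
get a $C^\infty$ map
$$\hat u:S^1\times\PP^1\rightarrow{\rm Fr},$$
equal outside this ball to a fixed frame at $x_0$, whose projection $u$ to $X$
satisfies $[u]=\alpha$.

We replace $\hat u$ by a close approximation which is real analytic in
$t\in S^1$. To do so, embed the quasiprojective manifold ${\rm Fr}$ real
analytically in a Euclidean space, convolve in $t$ with a Fej\'er kernel, and
come back to ${\rm Fr}$ by the nearest point retraction. The new map is still
$C^\infty$, and is unchanged for $z$ outside a compact subset of $Q^\circ$. We
still have $[u]=\alpha$, and $u(1,z)\in U$ for all $z$. By analyticity, each
loop $u(\cdot,z)$ lies in $U$ except for finitely many values of $t$. Hence
{\it Proposition \ref{prolift} applies to all the loops $u(\cdot,z)$}.

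For $w$ in a small ball of $\C^n$, put
$$\phi_{t,z}(w)=\exp_{u(t,z)}(\hat u(t,z)w),\qquad
A(t,z,w)=(\partial_w\phi_{t,z}(w))^{-1}\,\dbar\phi_{t,z}(w)\in\C^n.$$
Thus $\phi_{t,z}$ is a holomorphic chart centered at $u(t,z)$. The function
$A$ is $C^\infty$, holomorphic in $w$, and zero for $z$ outside a compact
subset of $Q^\circ$. We first write it as a sum of velocities of rational
curves.

\begin{lemm}\label{lespray}
There exist $r>0$ and a finite cover of $Q$ by compact sets, over each of
which there are $2n$ maps
$$s_{q,k}(t,x,\tau)\in X,\qquad
t\in S^1,\quad x\in\phi_{t,q}(B_{3r}),\quad\tau\in\PP^1,\quad 1\leq k\leq2n,$$
with $q$ ranging over that compact set. They are continuous in $(q,t,x,\tau)$,
holomorphic in $(x,\tau)$, and have the following properties.

(i) The morphism $s_{q,k}(t,x,\cdot)$ is free and sends $0$ to $x$.

(ii) One has $A(t,q,w)=\sum_kv_{q,k}(t,w)$, where
$$v_{q,k}(t,w):=(\partial_w\phi_{t,q}(w))^{-1}\,
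\partial_\tau s_{q,k}(t,\phi_{t,q}(w),0).$$
\end{lemm}

\begin{proof}
By compactness it suffices to work near a point $q_0\in Q$. Apply Proposition
\ref{prolift} to the loop $u(\cdot,q_0)$. For $r$ small and $q$ in a small
compact neighborhood of $q_0$, the map $\sigma(t,x)$ is defined at all the
points $x=\phi_{t,q}(w)$ with $|w|\leq3r$. By definition of $P$, we can write
uniquely
$$\partial_w\phi_{t,q}(w)\,A(t,q,w)=\sum_{k=1}^na_k(q,t,x)\,\sigma_k(t,x)'(0).$$
The $a_k$ are continuous, and holomorphic in $x$. Choose a constant $K$ larger
than all the $\sup|a_k|$, and set, for $1\leq k\leq n$,
$$s_{q,k}(t,x,\tau)=\sigma_k(t,x)\big((a_k(q,t,x)+K)\tau\big),\qquad
s_{q,n+k}(t,x,\tau)=\sigma_k(t,x)(-K\tau).$$
The factors $a_k+K$ and $-K$ never vanish, so these maps are defined and
holomorphic at $\tau=\infty$ too. Properties (i) and (ii) are immediate.
\end{proof}

For each $q\in Q$ we choose one member of the cover containing $q$, and use
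the corresponding maps $s_{q,k}$.

\subsection{Grafting along a grid}

Choose once and for all $2n$ disjoint closed discs $D_k\subset Q^\circ$, with
centers $b_k$. Let $\chi_k$ be a $C^\infty$ function supported in the interior
of $D_k$ and equal to $1$ near $b_k$. Put
$$\theta_k(\zeta)=\frac{\chi_k(\zeta)}{\pi(\zeta-b_k)}\in\PP^1,\qquad
\beta_k(\zeta)=\frac{\partial_{\bar\zeta}\chi_k(\zeta)}{\pi(\zeta-b_k)}\in\C.$$
Near $b_k$, the map $\theta_k$ is holomorphic and $\beta_k=0$. Elsewhere
$\partial_{\bar\zeta}\theta_k=\beta_k$. The Cauchy-Pompeiu formula for
$\chi_k(b_k)$ says that $\int_Q\beta_k=-1$ for the Lebesgue measure, that is,
\begin{equation}\label{eqmean}
\int_Q(1+\beta_k)=0.
\end{equation}

Let $\epsilon$ be the inverse of a large integer. Divide $Q$ into
$\epsilon^{-2}$ squares $q+\epsilon Q$, which we call {\it cells}. On a cell
we write $z=q+\epsilon\zeta$. Define
\begin{equation}\label{eqgraft}
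\Phi(t,z,w)=\begin{cases}
s_{q,k}\big(t,\phi_{t,z}(w),\epsilon\theta_k(\zeta)\big)
&\text{if $z$ lies in a disc $D_{q,k}:=q+\epsilon D_k$,}\\
\phi_{t,z}(w)&\text{otherwise.}
\end{cases}
\end{equation}
By Lemma \ref{lespray}(i), the two formulas agree near the boundary of each
disc. For $\epsilon$ small we get a continuous map
$\Phi:S^1\times\PP^1\times B_{2r}\rightarrow X$, which is $C^\infty$ in
$(z,w)$ and holomorphic in $w$.

\begin{lemm}\label{leG}
For $\epsilon$ small, one has $\dbar\Phi=\partial_w\Phi\cdot G_\epsilon$ for a
function $G_\epsilon:S^1\times\C\times B_{2r}\rightarrow\C^n$ with the
following properties.

(i) $G_\epsilon$ is continuous, $C^\infty$ in $(z,w)$, holomorphic in $w$, and
zero for $z$ outside a compact subset of $Q^\circ$.

(ii) $G_\epsilon$ is bounded independently of $\epsilon$.

(iii) The mean value of $G_\epsilon(t,\cdot,w)$ on a cell tends to $0$ with
$\epsilon$, uniformly in $t$, $w$ and the cell.
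\end{lemm}

\begin{proof}
Outside the discs, take $G_\epsilon=A$. On $D_{q,k}$ the chain rule gives
$$\dbar\Phi=\partial_w\Phi\cdot A+\beta_k(\zeta)\,\partial_\tau s_{q,k},$$
where the last term is absent near the center of the disc. On the support of
$\beta_k$, both $z-q$ and $\tau=\epsilon\theta_k(\zeta)$ are $O(\epsilon)$.
Hence $\partial_w\Phi$ is invertible there for $\epsilon$ small, and
$$(\partial_w\Phi)^{-1}\partial_\tau s_{q,k}=v_{q,k}(t,w)+o(1).$$
Both assertions are uniform in all the variables. Indeed, the derivatives of
$s_{q,k}$ in $(x,\tau)$ are continuous in $(q,t,x,\tau)$ by Cauchy's formula,
and $(q,t,w)$ ranges over finitely many compact sets, with $|w|\leq2r$. On
$D_{q,k}$ we can thus take
$$G_\epsilon=A+\beta_k(\zeta)(\partial_w\Phi)^{-1}\partial_\tau s_{q,k},$$
the last term being $0$ off the support of $\beta_k$. Then (i) holds. By Lemma
\ref{lespray}(ii), on the whole cell $q+\epsilon Q$ we have uniformly
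$$G_\epsilon(t,z,w)=\sum_{k=1}^{2n}(1+\beta_k(\zeta))\,v_{q,k}(t,w)+o(1).$$
This proves (ii), and (iii) follows from (\ref{eqmean}).
\end{proof}

\subsection{Solving the Cauchy-Riemann equation}

We recall the basic properties of the Cauchy transform
\cite[Chapter I, \S\S5--8]{vekua}. For $g\in L^\infty(Q)$, the function
$$\mathcal{T}g(z)=\frac1\pi\int_Q\frac{g(\xi)}{z-\xi}\,d{\rm Area}(\xi)$$
is continuous on $\PP^1$, holomorphic outside $Q$, and zero at $\infty$. The
operator $\mathcal{T}$ is bounded from $L^\infty(Q)$ to the H\"older space
$C^{\nu}(Q)$ for every $0<\nu<1$. If $g$ is H\"older continuous with compact
support in $Q^\circ$, then $\mathcal{T}g$ is of class $C^1$ on $\C$ and
$\dbar\mathcal{T}g=g$.

\begin{prop}\label{prosolve}
For $\epsilon$ small, there is a continuous map
$w:S^1\times\PP^1\rightarrow B_r$, of class $C^1$ in $z\in\C$, such that
\begin{equation}\label{eqCR}
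\dbar w+G_\epsilon(t,z,w)=0,\qquad w(t,\infty)=0.
\end{equation}
\end{prop}

\begin{proof}
Let $E=C^{1/2}(Q,\C^n)$, normed by the sum of the sup norm and the H\"older
seminorm. For $w\in E$ with $\|w\|<r$, put
$$\Psi_{\epsilon,t}(w)=-\mathcal{T}\big(G_\epsilon(t,\cdot,w(\cdot))\big)\in E.$$
By Lemma \ref{leG}(i), this is holomorphic in $w$ and continuous in $t$. We
claim that
\begin{equation}\label{eqsmall}
\eta(\epsilon):=\sup_{t,\,\|w\|<r}\|\Psi_{\epsilon,t}(w)\|\longrightarrow0
\quad\text{as }\epsilon\rightarrow0.
\end{equation}
Take any sequences $\epsilon_j\rightarrow0$, $t_j$ and $w_j$, and let
$g_j=G_{\epsilon_j}(t_j,\cdot,w_j(\cdot))$. The $g_j$ are uniformly bounded.
On each cell, $w_j$ differs from a constant by $O(\epsilon_j^{1/2})$. Moreover
$G_\epsilon$ is uniformly Lipschitz in $w\in B_r$, by Lemma \ref{leG}(ii) and
Cauchy's inequalities. So by Lemma \ref{leG}(iii), the mean values of $g_j$ on
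the cells tend uniformly to $0$. It follows that $\int_Qg_jh\rightarrow0$ for
every continuous function $h$, and then by density for every $h\in L^1(Q)$.
Taking $h(\xi)=1/(z-\xi)$, we see that $\mathcal{T}g_j\rightarrow0$ pointwise.
On the other hand, the sequence $\mathcal{T}g_j$ is bounded in $C^{3/4}$,
which embeds compactly in $E$. Hence it tends to $0$ in $E$, which proves
(\ref{eqsmall}).

By Cauchy's inequality on complex lines of $E$, the differential of
$\Psi_{\epsilon,t}$ has norm at most $2\eta(\epsilon)/r$ on the ball
$\|w\|\leq r/2$. Once $\eta(\epsilon)\leq r/4$, the map $\Psi_{\epsilon,t}$ is
therefore a contraction of this ball into itself, with ratio $1/2$. Its fixed
point $w_t$ depends continuously on $t$. The formula
$$w(t,\cdot)=-\mathcal{T}\big(G_\epsilon(t,\cdot,w_t(\cdot))\big)$$
extends $w_t$ to $\PP^1$. By the maximum principle on $\PP^1\setminus Q$, this
extension is continuous in $(t,z)$ and satisfies $|w|\leq r/2$. Finally
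$G_\epsilon(t,\cdot,w_t(\cdot))$ is H\"older continuous with compact support
in $Q^\circ$, so $w(t,\cdot)$ is of class $C^1$ and solves (\ref{eqCR}).
\end{proof}

\subsection{The homology class}

\begin{proof}[Proof of Theorem \ref{theoloops}]
Fix $\epsilon$ and $w$ as in Proposition \ref{prosolve}, and let
$$F(t,z)=\Phi(t,z,w(t,z)).$$
This map is continuous on $S^1\times\PP^1$. As $\Phi$ is holomorphic in $w$,
we have on $\C$
$$\dbar F=\partial_w\Phi\cdot(G_\epsilon+\dbar w)=0.$$
So each $F(t,\cdot)$ is a morphism $\PP^1\rightarrow X$. It sends $\infty$ to
the very general point $x_0$, hence it is free by (a). Thus $F$ is a loop in
$\mathcal{R}$.

Multiplying $w$ by a number decreasing from $1$ to $0$ gives a homotopy from
$F$ to $F_0:=\Phi(\cdot,\cdot,0)$. The maps $F_0$ and $u$ agree outside the
solid tori $S^1\times D_{q,k}$. On such a solid torus, they are obtained by
composing
$$h_{q,k}:S^1\times D_{q,k}\times\PP^1\rightarrow X,\qquad
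(t,z,\tau)\mapsto s_{q,k}(t,u(t,z),\tau),$$
with the sections $\tau=\epsilon\theta_k(\zeta)$ and $\tau=0$ respectively.
These sections coincide on the boundary, so their difference is a $3$-cycle of
$S^1\times D_{q,k}\times\PP^1$. The group $H_3$ of this space is generated by
$S^1\times\{c\}\times\PP^1$, where $c$ is the center of $D_{q,k}$. The
restriction $F_{q,k}$ of $h_{q,k}$ to $S^1\times\{c\}\times\PP^1$ is a loop in
$\mathcal{R}$ by Lemma \ref{lespray}(i). We conclude that, for some integers
$m_{q,k}$,
$$\alpha=[u]=[F]-\sum_{q,k}m_{q,k}[F_{q,k}]\quad{\rm in}\ H_3(X,\Z).$$
Every term on the right comes from a loop in $\mathcal{R}$, as required.
\end{proof}

\section{Further remarks}

\begin{rema}{\rm The argument also gives the formulation by cylinder
homomorphisms of \cite[Corollary 0.3]{voisin}, in any dimension and with
torsion. Let $\overline{C}$ be the smooth completion of the curve $C$ in
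(\ref{eqcyl}). Choose the surfaces $\Sigma_i$ so that they map to
$\overline{C}$, and let $\mathcal{Z}\in{\rm CH}^{n-1}(\overline{C}\times X)$
be the sum of their direct images. The surjection (\ref{eqcyl}) factors
through $[\mathcal{Z}]_*:H_1(\overline{C},\Z)\rightarrow H_3(X,\Z)$, which is
therefore surjective.}
\end{rema}

\begin{rema}{\rm Lemma \ref{leG} and Proposition \ref{prosolve} use nothing
about $S^1$ except its compactness. Proposition \ref{prolift}, on the other
hand, depends on the parameter space being of dimension $1$. To lift a family
of higher dimension to $P$, one would need to control the topology of the
fibers of $p$ beyond connectedness. This is why degree $3$ admits such a short
treatment.}
\end{rema}

\begin{thebibliography}{99}

\bibitem{BeOt} O. Benoist, J. C. Ottem. Two coniveau filtrations, Duke Math.
J. 170 (2021), 2719--2753.

\bibitem{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin. Cohomologie non ramifi\'ee
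et conjecture de Hodge enti\`ere, Duke Math. J. 161 (2012), 735--801.

\bibitem{debarre} O. Debarre. {\it Higher-dimensional algebraic geometry},
Universitext, Springer (2001).

\bibitem{deligne} P. Deligne. Th\'eorie de Hodge III, Publ. Math. IH\'ES 44
(1974), 5--77.

\bibitem{donaldson} S. K. Donaldson. The approximation of instantons, Geom.
Funct. Anal. 3 (1993), 179--200.

\bibitem{DGX} Y.-H. Du, B. Guo, S.-Y. Xie. Algebraic approximation and Oka
maps for rationally connected fibrations, arXiv:2609.11883.

\bibitem{GM} M. Goresky, R. MacPherson. {\it Stratified Morse theory},
Springer (1988).

\bibitem{gournay} A. Gournay. A Runge approximation theorem for
pseudo-holomorphic maps, Geom. Funct. Anal. 22 (2012), 311--351; revised
version, arXiv:1006.2005.

\bibitem{HW} W. Hu, P. Wu. One-cycles on rationally connected varieties,
arXiv:2612.01264.

\bibitem{kollar} J. Koll\'ar. {\it Rational curves on algebraic varieties},
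Springer (1996).

\bibitem{kollarpi} J. Koll\'ar. Rationally connected varieties and fundamental
groups, in {\it Higher dimensional varieties and rational points}, Bolyai Soc.
Math. Stud. 12, Springer (2003); arXiv:math/0203174.

\bibitem{KT} J. Koll\'ar, Z. Tian. Stable maps of curves and algebraic
equivalence of 1-cycles, arXiv:2302.07069.

\bibitem{stab} {\it Stability for holomorphic spheres in rationally connected
varieties}, preprint, arXiv:2612.51002.

\bibitem{tian} Z. Tian. Local-global principle and integral Tate conjecture
for certain varieties, arXiv:2211.15915.

\bibitem{vekua} I. N. Vekua. {\it Generalized analytic functions}, Pergamon
Press (1962).

\bibitem{verdier} J.-L. Verdier. Stratifications de Whitney et th\'eor\`eme de
Bertini-Sard, Invent. Math. 36 (1976), 295--312.

\bibitem{voisin} C. Voisin. On the coniveau of rationally connected
threefolds, Geom. Topol. 26 (2022), 2731--2772. Statements are numbered as in
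the arXiv version.

\bibitem{walker} M. Walker. The morphic Abel-Jacobi map, Compos. Math. 143
(2007), 909--944.

\end{thebibliography}
\end{document}
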